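\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,microtype,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\mathbf1}
\title{An Elementary Proof of the Four-by-Four Obstruction\\ to Polynomial Matrix Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang showed that ordered binary matrix removal has no polynomial bound
for a certain $4\times4$ pattern. For $m=2^h$, Wang's host of order
$(14h+2)m$ contains exactly $2m^6+\frac12(m-2)m^5$ copies of the pattern
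and is exactly $m^2$ cell changes away from containing none. The original
classification of these copies, and the fact that the optimal repair
creates no others, rest on two machine-checked derivations with $509$
source segments in total. We prove the whole theorem by hand. One short
argument, based on three properties of the host, replaces both
derivations. The lower bound on the distance follows from addition
modulo $m$.
\end{abstract}

\section{Introduction and main results}
Consider binary matrices $H$ and $A$ of orders $k$ and $n$. A \emph{copy}
of $H$ in $A$ consists of rows $r_1<\dots<r_k$ and columns
$c_1<\dots<c_k$ with $A(r_i,c_j)=H_{ij}$ for all $i,j$. The number of
copies is denoted by $N_H(A)$, and $A$ is \emph{$H$-free} if this number
is zero. The Hamming distance from $A$ to the nearest $H$-free binary
matrix is $D_H(A)$, and $\dist_H(A)=D_H(A)/n^2$. We say that $H$ has a
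\emph{polynomial removal bound} if there are $c,C>0$ such that
\begin{equation}\label{eq:removal}
 N_H(A)\ge c\,\dist_H(A)^C n^{2k}
\end{equation}
for all $n$ and $A$. A qualitative removal lemma holds for every
$H$ \cite{ABF}. The quantitative question goes back to \cite{AFN}, was
studied in \cite{ABE}, and appears as Conjecture~4.5 in \cite{GS}.
OpenAI \cite{OAI} answered it negatively with a $66\times66$ pattern.
Wang \cite{Wang} then reduced the pattern to $4\times4$ and computed the
copy count and the distance exactly. In \cite{OAI}, a $64\times64$ corner
of the pattern pins down where a copy can lie. The small pattern has no
room for such a corner, and \cite{Wang} locates the copies through an
integer encoding and two Lean certificates, of $266$ and $243$ source
segments. We know of no earlier proof that avoids these certificates.

Wang's pattern, and its lower-right corner, are
\[
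 H_4=\begin{pmatrix}
 0&1&1&0\\
 1&0&0&1\\
 1&0&1&0\\
 0&1&1&1
 \end{pmatrix},
 \qquad P=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
We give a self-contained proof of the following statement, which is
Theorem~1.1 of \cite{Wang}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $h\ge1$ and $m=2^h$. The host $A_h$ of Section~\ref{sec:host} has
order $n_h=(14h+2)m$ and satisfies
\[
 D_{H_4}(A_h)=m^2,\qquad
 \dist_{H_4}(A_h)=\frac1{(14h+2)^2},\qquad
 N_{H_4}(A_h)=2m^6+\frac{m-2}{2}m^5 .
\]
Its canonical repair $B_h$ is $H_4$-free. Each copy of $H_4$ in $A_h$ has
exactly one of the terminal forms \textup{I} and \textup{II} of
Section~\ref{sec:classification}.
\end{theorem}

\begin{corollary}[No polynomial bound]
The pattern $H_4$ has no polynomial removal bound.
\end{corollary}
\begin{proof}
By the theorem, $N_{H_4}(A_h)/n_h^8\le4^{-h}$, while
$\dist_{H_4}(A_h)^C=(14h+2)^{-2C}$. For any fixed $c$ and $C$, the host
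$A_h$ therefore violates \eqref{eq:removal} once $h$ is large.
\end{proof}

Section~\ref{sec:host} recalls the host, Section~\ref{sec:distance} bounds
the distance from below, Section~\ref{sec:classification} finds all
copies in $A_h$ and $B_h$ simultaneously, and Section~\ref{sec:count}
counts them. The new work is in Section~\ref{sec:classification}. Its key
step, Lemma~\ref{lem:frame}, uses the $6$-cycle formed by rows $2,3,4$
and columns $1,3,4$ of $H_4$. The tree part of the host cannot contain
this cycle, and following up that observation takes the place of the
large corner in \cite{OAI}.

The signed trees, the modes and the propagation of a value along a path
are due to \cite{OAI}, and the inspection of modes in
Lemma~\ref{lem:classification} adapts the one in Section~4 of that paper.
The pattern, the present host, the repair, the terminal forms and their
count are from \cite{Wang}. Our selections in
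Section~\ref{sec:distance} are a simpler variant of Wang's XOR
selections, which derandomize the sampling in \cite{OAI}. No result of
either paper is assumed.

\section{The host construction}\label{sec:host}
Fix $h\ge1$, put $m=2^h$, and abbreviate $\bar p=\lfloor p/2\rfloor$.
Each axis of the host is cut into intervals called \emph{blocks}, which
are of three kinds.

\emph{Variable blocks} sit at the nodes $(i,p)$ of a binary tree, where
$0\le i\le h$ and $0\le p<2^i$, and the parent of $(i,p)$ is
$(i-1,\bar p)$. The node $(i,p)$ carries row blocks $R_i^\pm(p)$ and
column blocks $C_i^\pm(p)$ of size $2^{h-i}$. At a leaf the two signs
name the same block, also written $R_h(p)$ or $C_h(p)$. The blocks in the
subtree of an internal node $(i,p)$ are ordered recursively:
\begin{align*}
 \text{rows:}&\quad R_i^-(p),\ \text{subtree of }(i+1,2p),\
   \text{subtree of }(i+1,2p+1),\ R_i^+(p);\\
 \text{columns:}&\quad C_i^+(p),\ \text{subtree of }(i+1,2p),\
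   \text{subtree of }(i+1,2p+1),\ C_i^-(p).
\end{align*}
Thus blocks of one level and sign increase with $p$, and for
$1\le i\le h$,
\begin{equation}\label{eq:order}
\begin{aligned}
 R_i^+(p)<R_{i-1}^+(q)&\iff\bar p\le q\iff C_i^-(p)<C_{i-1}^-(q),\\
 R_i^-(p)<R_{i-1}^-(q)&\iff\bar p<q\iff C_i^+(p)<C_{i-1}^+(q).
\end{aligned}
\end{equation}
For a sign $\sigma$, let $R_i^\sigma$ be the union of the blocks
$R_i^\sigma(p)$, and let $R_{i,b}^\sigma$ be the union of those with
$p\equiv b\pmod 2$. Define $C_i^\sigma$ and $C_{i,b}^\sigma$ likewise.

The \emph{dummy blocks} $R_*$ and $C_*$ have size $m$. The block $R_*$
comes after all variable rows, and $C_*$ comes before all variable
columns.

\emph{Marker blocks} come before everything else. They belong to $6h$
\emph{modes} $V_i^\pm$ and $W_{i,b}^\pm$, where $1\le i\le h$ and
$b\in\{0,1\}$. A mode $t$ has two consecutive row blocks $X_1(t)<X_2(t)$
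and two consecutive column blocks $Y_1(t)<Y_2(t)$, each of size $m$.
(In \cite{Wang} they are called $A_u(t)$ and $B_u(t)$.) On both axes the
first modes are
\begin{equation}\label{eq:modes}
 W_{1,0}^-,\ W_{1,1}^-,\ W_{2,0}^-,\ W_{2,1}^-,\ \dots,\
 W_{h,0}^-,\ W_{h,1}^-,
\end{equation}
followed by $V_i^+,V_i^-,W_{i,0}^+,W_{i,1}^+$ for $i=1,\dots,h$ in turn.

The entries of $A_h$ depend only on the blocks. Among the markers of the
opposite axis, a marker has entry one only against its \emph{partner};
the pairs of partners are $\{X_1(t),Y_2(t)\}$ and $\{X_2(t),Y_1(t)\}$.
Among the non-markers, it has entry one exactly on its \emph{support}:
\begin{equation}\label{eq:supports}
\begin{array}{c|cc|cc}
 t&\supp Y_1(t)&\supp Y_2(t)&\supp X_1(t)&\supp X_2(t)\\\hline
 V_i^+&R_i^+&R_{i-1}^+&C_*&C_{i-1}^+\\[2pt]
 V_i^-&R_{i-1}^-&R_i^-&C_*&C_{i-1}^-\\[2pt]
 W_{i,b}^+&R_{i,b}^+&R_*&C_{i-1}^+&C_{i,b}^+\\[2pt]
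 W_{i,b}^-&R_{i,b}^-&R_*&C_{i,b}^-&C_{i-1}^-
\end{array}
\end{equation}
A dummy has entry one against every non-marker. Call a variable row and a
variable column \emph{linked} if they lie in $R_i^\sigma$ and
$C_i^\sigma\cup C_{i-1}^\sigma$, respectively, for some $i$ and $\sigma$
(with $C_{-1}^\sigma=\varnothing$). Unlinked variable pairs have entry
zero, and linked pairs have the entries
\begin{equation}\label{eq:entries}
\begin{aligned}
 A_h(R_i^+(p),C_i^+(q))&=\ind[p\le q]\quad(i\le h),&\quad
 A_h(R_i^+(p),C_{i-1}^+(q))&=\ind[\bar p\le q],\\
 A_h(R_i^-(p),C_i^-(q))&=\ind[p<q]\quad(i<h),&\quad
 A_h(R_i^-(p),C_{i-1}^-(q))&=\ind[\bar p<q].
\end{aligned}
\end{equation}
In particular, two leaves follow the plus rule. The \emph{canonical
repair} $B_h$ is obtained from $A_h$ by setting to zero the $m^2$ entries
between $R_*$ and the leaf columns.

The marker blocks, the dummy blocks and the sets $R_i^\sigma$,
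$C_i^\sigma$ will be called \emph{classes}. Every class has $m$
positions. Since the leaves form a single class, each axis has
$12h+1+(2h+1)$ classes, so $n_h=(14h+2)m$.

\begin{lemma}[Passing to blocks]\label{lem:blocks}
The copies of $H_4$ in $A_h$ or $B_h$ are obtained, each exactly once, by
taking row blocks $r_1<\dots<r_4$ and column blocks $c_1<\dots<c_4$ whose
entries form $H_4$, and then choosing one position in each block.
\end{lemma}
\begin{proof}
No two rows and no two columns of $H_4$ are equal, so a copy meets a block
at most once. Conversely, order and entries do not depend on the
positions chosen within the blocks.
\end{proof}

\section{The edit-distance lower bound}\label{sec:distance}
\subsection{Cyclic selections}
Number the positions of every class from $0$ to $m-1$ in increasing
order. Call a class \emph{solid} if it is a single block, that is, a
marker, dummy or level-zero class. For $a,a'\in\{0,\dots,m-1\}$ put
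$z=(a+a')\bmod m$. The \emph{selection} $(a,a')$ takes position $a$ from
each solid row class, position $a'$ from each solid column class, and
position $z$ from every other class. It \emph{protects} a cell if it takes
both the row and the column of the cell, and at least one of them lies in
a solid class.

\begin{lemma}[Disjoint protection]\label{lem:disjoint}
No cell is protected by two selections.
\end{lemma}
\begin{proof}
The position numbers of a protected cell are $(a,a')$, $(a,z)$ or
$(z,a')$, and its classes tell us which. Any two of $a,a',z$ determine
the third.
\end{proof}

\subsection{A switch along the selected path}
\begin{proposition}[Lower bound]\label{prop:lower}
A binary matrix $D$ that differs from $A_h$ in fewer than $m^2$ cells
contains a copy of $H_4$.
\end{proposition}
\begin{proof}
There are $m^2$ selections, so by Lemma~\ref{lem:disjoint} we may fix one
on whose protected cells $D$ agrees with $A_h$. Let
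$u_i^\sigma,v_i^\sigma,u_*,v_*$ be the positions that it takes from
$R_i^\sigma,C_i^\sigma,R_*,C_*$. Both $u_i^\sigma$ and $v_i^\sigma$ lie at
the node $(i,p_i)$ with $p_i=\lfloor z/2^{h-i}\rfloor$, and these nodes
form a path from the root to a leaf. Walk down this path on the plus side
and back up on the minus side, visiting the cells
\[
 (u_0^+,v_0^+),\,(u_1^+,v_0^+),\,(u_1^+,v_1^+),\,\dots,\,
 (u_h^+,v_h^+)=(u_h^-,v_h^-),\,\dots,\,
 (u_1^-,v_1^-),\,(u_1^-,v_0^-),\,(u_0^-,v_0^-).
\]
The first and last cells are protected, so their values in $D$ are $1$
and $0$. Hence some step leads from a one to a zero. With
$b=p_i\bmod2$, that step is one of the following.
\begin{center}
\begin{tabular}{cc|c|cc}\toprule
Value $1$&Value $0$&Mode $t$&Rows&Columns\\\midrule
$(u_{i-1}^+,v_{i-1}^+)$&$(u_i^+,v_{i-1}^+)$&$V_i^+$
  &$u_i^+<u_{i-1}^+$&$v_*<v_{i-1}^+$\\[2pt]
$(u_i^+,v_{i-1}^+)$&$(u_i^+,v_i^+)$&$W_{i,b}^+$
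  &$u_i^+<u_*$&$v_{i-1}^+<v_i^+$\\[2pt]
$(u_i^-,v_i^-)$&$(u_i^-,v_{i-1}^-)$&$W_{i,b}^-$
  &$u_i^-<u_*$&$v_i^-<v_{i-1}^-$\\[2pt]
$(u_i^-,v_{i-1}^-)$&$(u_{i-1}^-,v_{i-1}^-)$&$V_i^-$
  &$u_{i-1}^-<u_i^-$&$v_*<v_{i-1}^-$\\\bottomrule
\end{tabular}
\end{center}
The listed orders follow from \eqref{eq:order}. In each line the listed
rows and columns form $P$ in $D$, because the two dummy cells are
protected. Add the selected positions of $X_1(t),X_2(t),Y_1(t),Y_2(t)$.
The twelve new cells are protected, and by \eqref{eq:supports} they
complete $P$ to $H_4$.
\end{proof}

\section{Terminal classification and canonical repair}
\label{sec:classification}
By Lemma~\ref{lem:blocks} we may work with blocks, so in this section a
row or column means a row or column block. For $0\le p<m$ and
$t=W^-_{h,p\bmod2}$, the \emph{terminal forms} are
\begin{equation}\label{eq:forms}
 X_1(t)<X_2(t)<R_h(p)<R_*,\qquad
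 Y_1(t)<c<C_h(p)<C_{h-1}^-(\bar p),
\end{equation}
where $c=Y_2(t)$ in form I, and $c=C_h(q)$ with $q<p$ and
$q\equiv p\pmod2$ in form II. In both forms the four columns of $A_h$
read $(0,1,1,0)$, $(1,0,0,1)$, $(1,0,1,1)$ and $(0,1,0,1)$ from top to
bottom. Both forms are therefore copies of $H_4$ in $A_h$.

From now on $M$ is either $A_h$ or $B_h$.

\begin{lemma}[Three properties of the host]\label{lem:properties}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every support lies within one class, and any two supports are
nested or disjoint.
\item If $r<r'$ are variable rows linked to a variable column $c$, then
$M(r,c)\ge M(r',c)$. If $c<c'$ are variable columns of the same class and
$r$ is a variable row, then $M(r,c)\le M(r,c')$.
\item Arrange the variable row classes along the path
\[
 R_0^+,\ R_1^+,\ \dots,\ R_{h-1}^+,\ R_h,\ R_{h-1}^-,\ \dots,\ R_1^-,\ R_0^-.
\]
A leaf column is linked only to $R_h$, and any other variable column is
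linked to exactly two classes, which are neighbours on this path.
\end{enumerate}
\end{lemma}
\begin{proof}
Each support is a class, or the even or odd half of a class, which gives
(a). Compare \eqref{eq:entries} with \eqref{eq:order}. A row $r$ linked to
$C_i^+(q)$ has entry one there exactly when $r\le R_i^+(q)$. For $i<h$, a
row $r$ linked to $C_i^-(q)$ has entry one there exactly when
$r<R_i^-(q)$. This proves the first half of (b). The second half holds
because every formula in \eqref{eq:entries} is nondecreasing in $q$.
Part (c) restates the definition of linking.
\end{proof}

We refer to these properties simply as (a), (b) and (c).

\begin{lemma}[The shape of a copy]\label{lem:frame}
Let $r_1<\dots<r_4$ and $c_1<\dots<c_4$ be a copy of $H_4$ in $M$. Then
$r_3,c_3,c_4$ are variable, $r_4=R_*$, and there is a mode $t$ with
$r_2=X_2(t)$ and $c_1=Y_1(t)$.
\end{lemma}
\begin{proof}
Recall that the markers come first on each axis, that $R_*$ is the last
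row, and that $C_*$ is the first non-marker column.

\emph{Step 1: neither $c_3$ nor $r_3$ is a marker.}
Suppose that $c_3$ is a marker. Then $r_1$ has ones against the two
markers $c_2,c_3$, so $r_1$ is not a marker, and hence no $r_i$ is. The
supports of $c_1$ and $c_3$ meet the copy in $\{r_2,r_3\}$ and
$\{r_1,r_3,r_4\}$, contrary to (a). Similarly, if $r_3$ is a marker, then
$c_1$ has ones against the two markers $r_2,r_3$, so no $c_j$ is a
marker. The supports of $r_2$ and $r_3$ then meet the copy in
$\{c_1,c_4\}$ and $\{c_1,c_3\}$, again contrary to (a). It follows that
$r_3$ and $c_4$ are variable.

\emph{Step 2: $r_2$ is a marker.}
Otherwise $r_2$ is variable, and so is $c_3$, since $M(r_2,c_3)=0$ rules
out $C_*$. On the rows $r_2,r_3,r_4$, the columns $c_3$ and $c_4$ read
$(0,1,1)$ and $(1,0,1)$. So on each pair of these rows some variable
column reads $0$ above $1$, and by (b) the three rows lie in different
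classes. As $c_1$ has ones against both $r_2$ and $r_3$, it is neither a
marker, by (a), nor a leaf, by (c). The zero at $(r_4,c_1)$ now shows
first that $c_1\ne C_*$, and then that $r_4\ne R_*$. Thus
$r_2,r_3,r_4,c_1,c_3,c_4$ are all variable. Any two of the three rows have
a common one in one of the three columns, so by (c) their classes are
pairwise neighbours. But a path contains no triangle.

\emph{Step 3: $r_2=X_2(t)$ and $c_1=Y_1(t)$ for some $t$.}
If $c_1$ were not a marker, then $c_1$ and $c_4$ would both lie in
$\supp r_2$, hence in one variable class. Since $r_3$ reads $1,0$ on them,
this would contradict (b). So $c_1$ is the partner of $r_2$. The supports
of $c_1$ and $r_2$ contain the variable blocks $r_3$ and $c_4$, whereas in
every mode one of $X_1(t),Y_2(t)$ has a dummy block as its support. The
claim follows.

\emph{Step 4: $r_4=R_*$ and $c_3$ is variable.}
We have $r_3\subseteq\supp Y_1(t)$ and $c_4\subseteq\supp X_2(t)$, so in
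every line of \eqref{eq:supports} the row $r_3$ is linked to $c_4$. Since
$c_4$ reads $0,1$ on $r_3,r_4$, property (b) shows that $r_4$ is not
variable. Hence $r_4=R_*$. Finally, if $c_3=C_*$, then $r_1$ and $c_2$ are
markers and thus partners, with $\supp r_1=C_*$ and $\supp c_2=R_*$. But
no line of \eqref{eq:supports} contains both dummies.
\end{proof}

\begin{lemma}[All copies are terminal]\label{lem:classification}
Every copy of $H_4$ in $M$ has form \textup{I} or form \textup{II}.
\end{lemma}
\begin{proof}
Keep the notation of Lemma~\ref{lem:frame}. The mode $t$ gives the
classes of $r_3$ and $c_4$ through \eqref{eq:supports}, and we know that
\[
 c_3<c_4,\qquad M(r_3,c_3)=1,\qquad M(r_3,c_4)=0.
\]

\emph{Case 1: $t=V_i^+$ or $t=W_{i,b}^+$.}
Write $r_3=R_i^+(p)$. By \eqref{eq:entries}, either $c_4=C_{i-1}^+(q)$
with $q<\bar p$, or $c_4=C_i^+(q)$ with $q<p$ and $q\equiv p\pmod2$, in
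which case $\bar q<\bar p$. Either way $c_4<C_{i-1}^+(\bar p)$. On the
other hand, \eqref{eq:entries} places $c_3$ at a node $(i-1,s)$ with
$s\ge\bar p$, or at a child of such a node. Hence
$c_3\ge C_{i-1}^+(\bar p)>c_4$, a contradiction.

\emph{Case 2: $t=V_{i+1}^-$, where $0\le i<h$.}
Here $r_3=R_i^-(p)$ and $c_4=C_i^-(q)$ with $q\le p$. The column $c_3$ is
$C_i^-(s)$ with $s>p$, or $C_{i-1}^-(s)$ with $s>\bar p$. Hence
$c_3>C_i^-(p)\ge c_4$, again a contradiction.

\emph{Case 3: $t=W_{i,b}^-$.}
Now $r_3=R_i^-(p)$ with $p=2\bar p+b$, and $c_4=C_{i-1}^-(s)$ with
$s\le\bar p$. The marker $r_1$ precedes $X_2(t)$. By \eqref{eq:modes} and
\eqref{eq:supports}, either $r_1=X_1(W_{i,e}^-)$ with $e\le b$, or
$\supp r_1\subseteq C_j^-$ for some $j<i$. The column $c_3$ lies in
$\supp r_1$ and is linked to $r_3$. In the second alternative it would
therefore lie in $C_{i-1}^-$, the class of $c_4$, contrary to (b). So
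$r_1=X_1(W_{i,e}^-)$, and $c_3=C_i^-(q)$ with $q=2\bar q+e$. By
\eqref{eq:order}, $c_3<c_4$ means $\bar q\le s$, and thus
\[
 q=2\bar q+e\le2s+b\le2\bar p+b=p .
\]
But $M(r_3,c_3)=1$ requires $p<q$ if $i<h$, and $p\le q$ if $i=h$.
Consequently $i=h$, $q=p$, $e=b$ and $s=\bar p$.

This identifies every block of the copy except $c_2$ with the
corresponding block of \eqref{eq:forms}. Since $M(r_1,c_2)=1$ and
$r_1=X_1(t)$, the column $c_2$ is either the partner $Y_2(t)$, or a leaf
of parity $b$ preceding $C_h(p)$. These are forms I and II.
\end{proof}

\begin{lemma}[The repair is free]\label{lem:repair}
The matrix $B_h$ contains no copy of $H_4$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:classification} with $M=B_h$, a copy would have
$r_4=R_*$ and $c_3=C_h(p)$ for some $p$. That entry of $B_h$ is zero,
whereas $(H_4)_{43}=1$.
\end{proof}

\section{Exact count and distance}\label{sec:count}
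In \eqref{eq:forms}, the blocks $X_1(t),X_2(t),Y_1(t),R_*$ have size $m$,
the leaves have size $1$, and $C_{h-1}^-(\bar p)$ has size $2$. By
Lemma~\ref{lem:blocks}, each choice of $p$ and $c$ thus yields $2m^4|c|$
copies, and different choices yield different copies. Form I has $m$
choices, with $|c|=m$. Form II has $2\binom{m/2}2=m(m-2)/4$ choices, with
$|c|=1$. By Lemma~\ref{lem:classification} there are no other copies in
$A_h$, so
\[
 N_{H_4}(A_h)=2m^4\Bigl(m^2+\frac{m(m-2)}4\Bigr)
             =2m^6+\frac{m-2}2m^5 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The order $n_h$ was computed in Section~\ref{sec:host}, and the number of
copies just above. Every copy has a terminal form by
Lemma~\ref{lem:classification}, and only one, since its second column is a
marker in form I and a leaf in form II. By Lemma~\ref{lem:repair}, $B_h$
is $H_4$-free. It differs from $A_h$ in $m^2$ cells, and by
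Proposition~\ref{prop:lower} no $H_4$-free matrix is closer. Hence
$D_{H_4}(A_h)=m^2$ and $\dist_{H_4}(A_h)=m^2/n_h^2=(14h+2)^{-2}$.
\end{proof}

\end{document}
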